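\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\adj}{\mathrm{adj}}
\newcommand{\cok}{\mathrm{coker}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tr}{^{\mathrm T}}
\newcommand{\bw}{\mbox{\large$\wedge$}}

\begin{document}

\title{How small can a factorization of the generic determinant be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a generic $n\times n$ matrix over a field.
It is shown that if $\det(X)$ is a sum of $m$ products of pairs of power
series without constant term, then $m\geq 1+\sqrt{n-1}$.
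The same bound follows for the strength of the determinant, where the
best bound known for general $n$ was about $n^{0.475}$, and for the
number of generators of a nonfree maximal Cohen--Macaulay module over
the local ring at the vertex of the determinantal hypersurface.
Whether there is a linear bound is left open.

Questions of Bergman on factoring $\det(X)\,I_n$ are also answered.
His proposed list of factorizations for odd $n$ is incomplete when
$n\geq5$, but is complete among homogeneous factorizations when $n$ is
prime. In characteristic~$0$, we determine which Schur functors of $X$
can be factored.
\end{abstract}

\section{Introduction.}\label{intro}

Let $k$ be a field, $X=(x_{ij})$ a generic $n\times n$ matrix $(n\geq2)$,
$S=k[x_{ij}]$, and $f=\det(X)$. The identity
\begin{equation}\label{adj}
f\,I_n\;=\;X\,\adj(X)
\end{equation}
is a \emph{matrix factorization} of $f$, that is, an equation
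$f\,I_m=AB$ between square matrices, of \emph{size} $m=n$.
Its upper left entry is the Laplace expansion, which writes $f$ as a sum
of $n$ products.
Could one manage with much smaller matrices, or with far fewer products?

To rule out $f=1\cdot f$, let us require everything to vanish at the
zero matrix. We then ask how small $m$ can be in an equation
\begin{equation}\label{sum}
f\;=\;a_1b_1+\dots+a_mb_m,\qquad
a_i,\,b_i\in k[[x_{ij}]],\quad a_i(0)=b_i(0)=0.
\end{equation}
The standard way to bound $m$ is to note that the common zeros of the
$a_i$ and $b_i$ are singular points of the hypersurface $f=0$.
But the singular points, the matrices of corank at least~$2$, have
codimension~$4$ whatever $n$ is, so this gives only $m\geq2$.

When the $a_i$ and $b_i$ are required to be homogeneous, the least $m$ is
called the \emph{strength} of $f$. Lampert and Moshkovitz \cite{LM}
conjectured that it tends to infinity with $n$. Chen and Zhao \cite{CZ}
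proved this. They showed that the strength is $n$ when $n$ is prime, and
deduced that it is at least $p/(n-p+1)$, where $p$ is the largest prime
not exceeding $n$. An estimate for gaps between primes then gave them the
lower bound $(1-o(1))\,n^{0.475}$. Their method depends on homogeneity.

Our main result, Theorem~\ref{main}, is that (\ref{sum}) implies
\begin{equation}\label{bound}
m\;\geq\;1+\sqrt{n-1}\,,
\end{equation}
for every $n$ and every field, with no assumption of homogeneity.
For power series I know of no earlier bound that grows with $n$.
For the strength, (\ref{bound}) is weaker than the bound of \cite{CZ}
when $n$ is near a prime; but as a bound for all $n$ it is stronger, even
if one inserts in \cite{CZ} the estimate $O(\sqrt n\,\log n)$ for prime
gaps given by the Riemann hypothesis. It is best possible for $n\leq4$,
since the $4\times4$ determinant has strength $3$ \cite{LM}.
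For large $n$ it falls short of the linear bound that I would expect.

The proof, in \S\S\ref{sheaf}--\ref{descent}, shows that no subvariety of
the singular locus that passes through the origin can be defined by few
equations. That the whole singular locus needs $2n$ equations is a
theorem of Bruns and Schw\"anzl \cite{BS}, who also used \'etale
cohomology. The difficulty here is that the subvariety is arbitrary.
We show that it can contain only a few consecutive strata of the
stratification by rank, and that at the first stratum which it fails to
contain, one of its equations gets used up.

The remaining sections take up the questions at the end of Bergman's
paper \cite[\S7]{B}. Call a factorization
\begin{equation}\label{long}
f\,I_n\;=\;Y_1\cdots Y_t
\end{equation}
into noninvertible $n\times n$ matrices over $S$ \emph{maximal} if no
$Y_l$ is a product of two such matrices. Since $f$ is irreducible and
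$\det(fI_n)=f^n$, we always have $t\leq n$, and every factorization can be
refined to a maximal one. Call two factorizations \emph{equivalent} if
one is obtained from the other by replacing each $Y_l$ by
$P_{l-1}Y_lP_l^{-1}$, where $P_l\in\GL_n(S)$ and $P_0=P_t$.
There are five evident factorizations:
\begin{gather}
X\,\adj(X),\qquad \adj(X)\,X,\qquad X\tr\adj(X\tr),\qquad
\adj(X\tr)\,X\tr,\label{four}\\
\diag(f,1,\dots,1)\;\diag(1,f,\dots,1)\,\cdots\,\diag(1,\dots,1,f).
\label{diag}
\end{gather}
Bergman proved that for $n$ odd and $\mathrm{char}\,k=0$, the matrix
$\adj(X)$ cannot be factored \cite[Theorem~5]{B}, while Buchweitz and
Leuschke \cite{BL} factored it for even $n\geq4$. Bergman asked whether,
for $n$ odd, every maximal factorization is equivalent to one of the five
above. In \S\ref{small} we shall see that it is not so for any odd
$n\geq5$. The counterexamples come from matrix factorizations of
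size~$4$, which escape (\ref{bound}) by being trivial near the origin.
In \S\ref{prime} we show that it is so for homogeneous factorizations
when $n$ is an odd prime. Finally, \S\ref{functors} answers, in
characteristic~$0$, his question of which matrices obtained by applying
Schur functors to $X$ can be factored.

Let us fix some notation. We write $M_n$ for the affine space of
$n\times n$ matrices, $D_j$ for the set of matrices of corank $\geq j$,
and $U_j=D_j\setminus D_{j+1}$. Each $D_j$ $(j\leq n)$ is an irreducible
normal variety of codimension $j^2$, and $D_2$ is the singular locus of
$D_1$. The divisor class group of $R=S/(f)$ is infinite cyclic, with
$\cok(X)$ and $\cok(X\tr)$ as its two generators. (For these facts see
\cite{BV}, \cite{BL}.) If $AB=fI_m$, then $\cok(A)$ is a maximal
Cohen--Macaulay $R$-module \cite{E}; so it is reflexive, and is a vector
bundle on $U_1$. Its rank is the exponent of $f$ in $\det(A)$.

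\section{A sheaf on the matrices of corank one.}\label{sheaf}

In this section and the next, $k$ is algebraically closed unless the
contrary is stated. Fix a prime $\ell\neq\mathrm{char}\,k$. A
\emph{complex} on a variety will mean an object of the bounded derived
category of constructible $\Ql$-sheaves. We write $F\geq b$ to mean that
the perverse cohomology sheaves of $F$ vanish in degrees less than $b$.
This property passes to direct summands and to extensions.
We need the following facts from \cite[\S\S2.2, 4.1, 4.2]{BBD}.

\smallskip
\noindent(a) Suppose the variety is stratified by smooth irreducible
subvarieties $T$, with inclusions $i_T$, and the cohomology sheaves of
each $i_T^!F$ are lisse. Then $F\geq b$ if and only if these sheaves vanish
in degrees less than $b-\dim T$, for every $T$.

\smallskip
\noindent(b) If $p$ is smooth of relative dimension $e$ and $F\geq b$,
then $p^*F\geq b+e$.

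\smallskip
\noindent(c) If $\pi$ is finite and $F\geq b$, then $\pi_*F\geq b$.

\smallskip
\noindent(d) If $i$ is the inclusion of the zero set of one regular
function and $F\geq b$, then $i^*F\geq b-1$. (This is a form of Artin's
vanishing theorem.)

\smallskip
We also need a way to pass from $n$ to a smaller size $j$.
On the open set $\Omega\subseteq M_n$ where a chosen minor of size $n-j$
is nonzero, we have the Schur complement of that minor,
\begin{equation}\label{schur}
\sigma:\Omega\to M_j,\qquad
\begin{pmatrix}P&Q\\Q'&T\end{pmatrix}\mapsto T-Q'P^{-1}Q.
\end{equation}
This map is smooth and preserves corank. The sets $\Omega$ cover $U_j$.

Now let $G$ be the constant sheaf $\Ql$ on $U_1$, extended by zero to
$M_n$, and put
$$\beta_j\;=\;n^2+1-2j.$$

\begin{lemma}\label{depth}
For $1\leq j\leq n$, the restriction of $G$ to $M_n\setminus D_{j+1}$ is
$\geq\beta_j$. On no \'etale neighborhood of the origin is
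$G\geq\beta_n+1$.
\end{lemma}

\begin{proof}
Let $G^{(j)}$ and $U_1^{(j)}$ be the analogs of $G$ and $U_1$ in $M_j$.
On $\Omega$ we have $G=\sigma^*G^{(j)}$ and $U_j=\sigma^{-1}(0)$.
So the cohomology sheaves of $i_{U_j}^!G$ are lisse, with stalks the
cohomology groups of $i_0^!G^{(j)}$. Since $G^{(j)}$ is equivariant under
scalar multiplication, the contraction principle (see \cite{Br})
identifies $i_0^!G^{(j)}$ with
$R\Gamma_c(M_j,G^{(j)})=R\Gamma_c(U_1^{(j)},\Ql)$.

Sending a matrix to its kernel and image makes $U_1^{(j)}$ a locally
trivial bundle over $\mathbb P^{j-1}\times\mathbb P^{j-1}$ with fiber
$\GL_{j-1}$. The lowest degree in which $\GL_{j-1}$ has nonzero compactly
supported cohomology is $(j-1)^2$. The base is projective and simply
connected, so by the Leray spectral sequence the same is true of
$U_1^{(j)}$.

Thus the lowest degree in which $i_{U_j}^!G$ has nonzero cohomology is
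$(j-1)^2=\beta_j-\dim U_j$. As $G$ vanishes on $U_0$ and $\beta_j$ decreases
with $j$, both assertions follow from~(a).
\end{proof}

So $G$ loses two perverse degrees with each step in corank.
(The same pattern appears in the local cohomology of determinantal ideals
\cite{RW}.) Our other tool is the familiar trace map.

\begin{lemma}\label{trace}
If $\pi:\Gamma\to D$ is finite and surjective, with $D$ an irreducible
normal variety, then the natural map $\Ql\to\pi_*\Ql$ is a split
monomorphism.
\end{lemma}

\begin{proof}
We may replace $\Gamma$ by any variety that is finite over it and still
maps onto $D$. So we may take it to be the normalization of $D$ in a
finite normal extension of $k(D)$. The automorphism group of that
extension acts transitively on each fiber of $\pi$, so $\Ql$ is the
subsheaf of invariants in $\pi_*\Ql$. Averaging over the group gives the
splitting.
\end{proof}

\section{Descending through the strata.}\label{descent}

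For the sake of an induction we must allow our equations to involve
auxiliary variables. So we consider a smooth morphism $p:Y\to M_n$,
regular functions $g_1,\dots,g_c$ on $Y$, and the closed set
\begin{equation}\label{Z}
Z=\{\,y\in p^{-1}(D_1)\;:\;g_1(y)=\dots=g_c(y)=0\,\},
\qquad\mbox{assuming}\quad p(Z)\subseteq D_2.
\end{equation}
We first show that the image of $Z$ cannot contain too many strata.
When $B$ is \'etale over $M_n$, we keep the names $D_j$ and $G$ for their
pullbacks to $B$.

\begin{proposition}\label{step}
In the situation \textnormal{(\ref{Z})}, suppose $p$ factors through a
smooth map $q:Y\to B$ of relative dimension $e$, where $B$ is an \'etale
neighborhood of the origin in $M_n$, and that $Z$ is finite over $B$.
Let $1\leq j<n$, and suppose the subvariety $D_{j+1}$ of $B$ is
irreducible and contained in $q(Z)$. Then
$$c-e\;\geq\;2(n-j)+1.$$
\end{proposition}

\begin{proof}
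Put $r=c-e$. Let $\pi:Z\to B$ be the restriction of $q$, and
$\mathcal A=\pi_*\Ql$. For a complex $F$ on $B$ we have
$F\otimes\mathcal A=\pi_*\pi^*F$. If $F$ is supported on $D_1$, then
$\pi^*F$ is obtained from $q^*F$ by restricting successively to the zero
sets of $g_1,\dots,g_c$. Hence by (b), (d) and (c),
\begin{equation}\label{loss}
F\geq b\quad\Longrightarrow\quad F\otimes\mathcal A\geq b-r
\qquad\mbox{for $F$ supported on $D_1$.}
\end{equation}

Perverse truncation gives a distinguished triangle $G'\to G\to G''\to$
in which $G''\geq\beta_j$, and $G'$ has perverse cohomology only in degrees
less than $\beta_j$. The complex $G''$ is supported on $D_1$, and by
Lemma~\ref{depth}, $G'$ is supported on $D_{j+1}$.

Now $G$ vanishes on $D_2$, where $\mathcal A$ is supported, so
$G\otimes\mathcal A=0$. Therefore, using (\ref{loss}),
$$G'\otimes\mathcal A\;\cong\;(G''\otimes\mathcal A)[-1]
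\;\geq\;\beta_j-r+1.$$
On the other hand, $D_{j+1}$ is normal, so by Lemma~\ref{trace} the
restriction of $\mathcal A$ to $D_{j+1}$ has $\Ql$ as a direct summand.
Thus $G'$ is a direct summand of $G'\otimes\mathcal A$, and
$G'\geq\beta_j-r+1$. It follows that $G\geq\min(\beta_j,\,\beta_j-r+1)$.
By Lemma~\ref{depth} this minimum is at most $\beta_n=\beta_j-2(n-j)$.
Since $j<n$, this forces $r\geq2(n-j)+1$.
\end{proof}

\begin{theorem}\label{equations}
In the situation \textnormal{(\ref{Z})}, suppose $Z\cap p^{-1}(0)$ has an
irreducible component of codimension $e$ in $p^{-1}(0)$, and put $r=c-e$.
Then $r\geq3$, and
$$n\;\leq\;\psi(r),\qquad\mbox{where}\quad
\psi(r)=1+\lfloor(r-1)^2/4\rfloor.$$
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$ the statement is vacuous, since $D_2$
is empty. Let $n\geq2$.

We first arrange that $Z$ be finite over its image. Call the given
component $C$, and choose a smooth point $y$ of $C$ lying on no other
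component of $Z\cap p^{-1}(0)$. Choose functions on $Y$ near $y$ that
restrict to a system of local coordinates on $C$ at $y$, and replace $Y$
by a small neighborhood of $y$ in their common zero set. Then $p$ is
smooth of relative dimension $e$, and $y$ is isolated in $Z\cap p^{-1}(0)$.
By \cite[18.12.1]{EGA}, after base change to an \'etale neighborhood $B$
of the origin, $Z$ has an open and closed subset that contains $y$ and is
finite over $B$. Delete the rest of $Z$ from $Y$. The subvarieties $D_i$ of
$B$ are normal, so after shrinking $B$ we may assume that they are all
irreducible. Write $q:Y\to B$ for the resulting smooth map.

The closed set $q(Z)$ contains the point $D_n$, but does not contain $D_1$.
Let $j$ be the largest index for which $D_j\not\subseteq q(Z)$.
Then $1\leq j<n$, and Proposition~\ref{step} gives $r\geq3$ and
$$n-j\;\leq\;\lfloor(r-1)/2\rfloor\;=\;\psi(r)-\psi(r-1).$$
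So it remains to prove that $j\leq\psi(r-1)$.

If $2j+1\leq r$, then $j\leq r-2\leq\psi(r-1)$. So assume $2j+1>r$.
Let $C'$ be an irreducible component of $Z\cap q^{-1}(D_j)$.
That set is cut out by $c$ equations in $q^{-1}(D_j)$, which has pure
dimension $\dim D_j+e$. Hence
$$\dim C'\;\geq\;\dim D_j-r\;>\;\dim D_j-(2j+1)\;=\;\dim D_{j+1}.$$
Since $q$ is finite on $Z$, it follows that $q(C')$ meets $U_j$.
Moreover, $q(C')$ is a proper closed subset of $D_j$, so
$\dim C'<\dim D_j$. Thus the codimension $e'$ of $C'$ in $q^{-1}(D_j)$ is
at least $e+1$.

Choose an open set $\Omega$ as in (\ref{schur}) that meets $p(C')$, and
consider the smooth map $\sigma p:p^{-1}(\Omega)\to M_j$. Because $\sigma$
preserves corank, this map and the functions $g_1,\dots,g_c$ satisfy
(\ref{Z}) with $j$ in place of $n$. Its fiber over $0$ is
$p^{-1}(\Omega\cap D_j)$, and the intersection of $Z$ with this fiber has
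$C'\cap p^{-1}(\Omega)$ as a component, of codimension $e'$.
By induction, $c-e'\geq3$ and $j\leq\psi(c-e')\leq\psi(r-1)$.
\end{proof}

We can now prove the bound announced in the introduction.

\begin{theorem}\label{main}
Over any field $k$, an equation \textnormal{(\ref{sum})} implies
$n\leq(m-1)^2+1$. In particular, the strength of the $n\times n$
determinant is at least $1+\sqrt{n-1}$.
\end{theorem}

\begin{proof}
We may assume $k$ algebraically closed. By Artin's approximation theorem
\cite[Theorem~1.10]{A}, a solution of (\ref{sum}) in power series gives
one in the henselization of $S$ at the origin, with the same constant
terms. So we may take the $a_i$ and $b_i$ to be regular functions on an
\'etale neighborhood $p:Y\to M_n$ of the origin, all vanishing at a point
of $p^{-1}(0)$. Define $Z$ by the $c=2m-1$ functions
$$a_1,\dots,a_{m-1},\quad b_1,\dots,b_{m-1},\quad a_m-b_m.$$
At a point of $Z$ we have $0=f=a_m^2$, so all the $a_i$ and $b_i$ vanish,
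and hence so does $df$. The partial derivatives of $f$ are the minors of
size $n-1$, up to sign, so $p(Z)\subseteq D_2$. Theorem~\ref{equations},
with $e=0$, gives $n\leq\psi(2m-1)=(m-1)^2+1$.
\end{proof}

\begin{corollary}\label{modules}
\textnormal{(i)} Every nonfree maximal Cohen--Macaulay module over
$k[[x_{ij}]]/(f)$, or over the local ring of $R$ at the origin, needs at
least $1+\sqrt{n-1}$ generators.

\noindent\textnormal{(ii)} If $AB=fI_m$ over $S$, and $\cok(A)$ is not
free over $R$ at some matrix of corank $s$, then $s\leq(m-1)^2+1$.
\end{corollary}

\begin{proof}
Over a local ring, a matrix factorization is a direct sum of copies of
$(1,f)$ and $(f,1)$ and of a factorization whose entries are nonunits.
The last summand is present if the cokernel is not free, and its upper
left entry then expresses $f$ as a sum of products of nonunits.
A maximal Cohen--Macaulay module with $m$ generators comes from a
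factorization of size at most $m$ \cite{E}, so this proves~(i).
For (ii), extend $k$, write the given matrix as
$P\,\diag(I_{n-s},0)\,Q$ with $P$ and $Q$ invertible, and substitute
$P\,\diag(I_{n-s},X')\,Q$ for $X$, where $X'$ is a generic $s\times s$
matrix. We get an equation (\ref{sum}) for $\det(X')$, with at most $m$
terms.
\end{proof}

\section{Factorizations of size four, whatever $n$ is.}\label{small}

Part (ii) of the corollary leaves room for small factorizations that are
nontrivial only at matrices of small corank. These do exist.

Call the factorization (\ref{long}) \emph{homogeneous} if there are
integers $\alpha^{(l)}_i$ $(0\leq l\leq t)$, with
$\alpha^{(t)}_i=\alpha^{(0)}_i+n$, such that the $(i,j)$ entry of $Y_l$ is
a form of degree $\alpha^{(l)}_j-\alpha^{(l-1)}_i$. (Zero counts as a form
of every degree.) We use the same term for factorizations of other sizes.
The factorizations (\ref{four}) and (\ref{diag}) are homogeneous.

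\begin{theorem}\label{exotic}
Let $k$ be any field and $n\geq4$. Then $fI_n$ has infinitely many
inequivalent maximal factorizations, none of them equivalent to a
homogeneous factorization. For every $d$, it has a maximal factorization
that is not equivalent to any factorization whose entries all have degree
at most $d$.
\end{theorem}

\begin{proof}
Let $\delta$ be the upper left minor of $X$ of size $n-2$. Let $T$ be the
$2\times2$ matrix whose entries are the minors of size $n-1$ obtained by
bordering $\delta$ with one more row and column. Sylvester's identity says
that $\det(T)=\delta f$. Choose a positive integer $h$ that is nonzero in
$k$, and put $u=1-\delta^h$ and $T'=\delta^{h-1}\adj(T)$. Then
$TT'=T'T=(1-u)f\,I_2$, and so
\begin{equation}\label{4x4}
\begin{pmatrix}T&uI_2\\-fI_2&T'\end{pmatrix}
\begin{pmatrix}T'&-uI_2\\fI_2&T\end{pmatrix}\;=\;f\,I_4.
\end{equation}
(This is an instance of the tensor product of matrix factorizations
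\cite{Y}.) Call the two factors $A$ and $B$.

Let us find where $\cok(A)$ fails to be free over $R$, working over the
algebraic closure of $k$. It is free on $U_1$. Where $u\neq0$, row and
column operations reduce $A$ to $\diag(1,1,f,f)$, so the cokernel is free
of rank~$2$. At a point of $D_2$ where $u=0$, the matrix $A$ vanishes, so
the cokernel needs four generators and is not free. The nonfree locus is
therefore
$$N_h\;=\;D_2\cap\{\delta^h=1\}.$$
It misses the origin. Since $\delta$ takes every value on $D_2$, it has at
least $h$ irreducible components.

Now refine $fI_n=(A\oplus I_{n-4})\,(B\oplus fI_{n-4})$ to a maximal
factorization. Equivalence preserves the cokernels of the partial products
$Y_1\cdots Y_l$, up to isomorphism, and one of these has nonfree locus
$N_h$. In a homogeneous factorization all these cokernels are graded, so
their nonfree loci are empty or contain the origin. A single factorization
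has only finitely many partial products, so varying $h$ gives infinitely
many classes. Finally, if an equivalent factorization has entries of degree
at most $d$, then $N_h$ is defined by $f$ and the minors of size $n-2$ of
a matrix whose entries have degree at most $nd$. By B\'ezout's theorem,
this bounds the number of its components, and hence $h$, in terms of $n$
and~$d$.
\end{proof}

\textit{Remark:} Bergman also asked whether factorizations can always be
perturbed so that no excess degree is cancelled in forming the product
\cite[\S7]{B}. For $fI_n$, that would make all entries of degree at most
$n$. So the last assertion of the theorem answers this question too in the
negative.

\section{Homogeneous factorizations when $n$ is prime.}\label{prime}

In this section $n$ is an odd prime, and $k$ is algebraically closed, of
any characteristic. We shall use two results from \cite[\S\S3--4]{CZ}:
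that $f$ has strength $n$, and (a computation going back to Grothendieck)
that the Chow ring of $\PGL_n=\mathbb P(M_n)\setminus\{f=0\}$ is
$\mathbb Z[\tau]/(n\tau,\tau^n)$, where $\tau=c_1(\mathcal O(1))$.

For a finitely generated graded $S$-module $M$, let
$K_M(z)\in\mathbb Z[z,z^{-1}]$ be $(1-z)^{n^2}$ times its Hilbert series.
Let $\zeta\in\mathbb C$ be a primitive $n$th root of unity and
$\varpi=1-\zeta$. Recall that $\varpi$ is a prime of $\mathbb Z[\zeta]$,
and that $n$ is a unit times $\varpi^{n-1}$.

\begin{lemma}\label{divisible}
If $M$ is supported on $D_s$, where $s=1$ or $2$, then $\varpi^{sn}$
divides $K_M(\zeta)$.
\end{lemma}

\begin{proof}
Let $\Fl$ be the variety of flags $0=V_0\subset\dots\subset V_s\subset k^n$
with $\dim V_i=i$, and $E_i$ the class of $V_i/V_{i-1}$ in $K_0(\Fl)$.
The bundle $k^n\otimes(V_i/V_{i-1})^*$ has a filtration with a trivial line
bundle among its factors, so $(1-E_i)^n=0$.

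Let $\widetilde D\subseteq M_n\times\Fl$ be defined by $XV_s=0$.
It is a vector bundle over $\Fl$, and maps properly onto $D_s$.
Every irreducible closed cone in $D_s$ is the birational image of a closed
subvariety of $\widetilde D$ stable under scalar multiplication: to get a
flag from a general point of the cone, intersect its kernel with the
members of a fixed general flag in $k^n$. By induction on the dimension of
the support, the class of $M$ in the Grothendieck group of graded modules
is therefore a direct image from $K_0^{\Gm}(\widetilde D)$. This last group
is $K_0(\Fl)[z,z^{-1}]$, by homotopy invariance \cite{T}.
The Koszul resolution of $\widetilde D$ in $M_n\times\Fl$ now shows that
$K_M(z)$ is a $\mathbb Z[z,z^{-1}]$-linear combination of Euler
characteristics
$$\chi\Bigl(\Fl,\;E\cdot\prod_{i=1}^s(1-zE_i)^n\Bigr),
\qquad E\in K_0(\Fl).$$
Expand $(1-\zeta E_i)^n=(\varpi+\zeta(1-E_i))^n$ by the binomial theorem.
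The first term is $\varpi^n$, the last is zero, and the others are
divisible by $n\varpi$. So each of the $s$ factors is divisible by
$\varpi^n$.
\end{proof}

Call a homogeneous matrix factorization \emph{reduced} if all its entries
vanish at the origin.

\begin{proposition}\label{reduced}
Let $AB=fI_m$ be reduced and homogeneous, with $1\leq m\leq n$.
Then $m=n$, and one of $A$, $B$ has the form $PXQ$ or $PX\tr Q$ with
$P,Q\in\GL_n(k)$.
\end{proposition}

\begin{proof}
Say $A_{ij}$ has degree $\gamma_j-\alpha_i$, so that $B_{ji}$ has degree
$n-(\gamma_j-\alpha_i)$. In the equation $f=\sum_jA_{ij}B_{ji}$, the $j$th
term is zero unless
\begin{equation}\label{range}
0<\gamma_j-\alpha_i<n.
\end{equation}
As $f$ has strength $n$, we conclude that $m=n$, and that (\ref{range})
holds for all $i$ and~$j$.

We next show that all entries of $A$ have the same degree. Over $\PGL_n$,
the matrix $A$ is an isomorphism
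$\bigoplus\mathcal O(-\gamma_j)\to\bigoplus\mathcal O(-\alpha_i)$.
Comparing Chern classes, we see that the polynomials $\prod(w-\alpha_i)$
and $\prod(w-\gamma_j)$ in $\mathbb F_n[w]$ differ by a constant.
By (\ref{range}) they have no common root, so their numbers $u$, $v$ of
distinct roots satisfy $u+v\leq n$. Their common derivative has degree less
than $n$, yet has at least $(n-u)+(n-v)\geq n$ roots, counted with
multiplicity. So it is zero, and each polynomial is the $n$th power of a
linear polynomial. Thus the $\alpha_i$ are all congruent modulo $n$, and so
are the $\gamma_j$. By (\ref{range}), we may normalize so that every
$\alpha_i$ is $0$ and every $\gamma_j$ is $d$, where $0<d<n$.
Then $\det(A)$ is a scalar times $f^d$, so $N=\cok(A)$ has rank $d$; and
$K_N(z)=n(1-z^d)$.

Now consider the map $U_1\to\mathbb P^{n-1}$ taking a matrix to its kernel.
The variety $U_1$ is open in a vector bundle over $\mathbb P^{n-1}$, so
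pullback is surjective on Chow rings and on $K_0$. It contains the variety
of idempotents of rank $n-1$, which is a bundle of affine spaces over
$\mathbb P^{n-1}$, so pullback is also injective. Hence the Chow ring of
$U_1$ is $\mathbb Z[x]/(x^n)$, and an element of $K_0(U_1)$ is determined by
its rank and Chern classes.

We claim that the bundle $N$ on $U_1$ has a nonzero Chern class of positive
degree. If not, then $[N]-d[R]$ vanishes in $K_0(U_1)$. Since $U_1$ is the
complement of the zero section in a line bundle over $U_1/\Gm$, we have
$K_0(U_1)=K_0^{\Gm}(U_1)/(1-z)$. By the localization sequence \cite{T} for
$D_2\subset D_1$, it follows that in the Grothendieck group of graded
$R$-modules,
$$[N]-d[R]\;=\;(1-z)\,\xi+\eta$$
for some $\xi$, and some $\eta$ supported on $D_2$.
Apply $M\mapsto K_M(\zeta)$. As $K_R(\zeta)=1-\zeta^n=0$,
Lemma~\ref{divisible} shows that $\varpi^{n+1}$ divides $n(1-\zeta^d)$.
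But that number is a unit times $\varpi^n$. This proves the claim.

Let $N'$ be the kernel of $\mathcal O^n\to N$ on $U_1$. The total Chern
classes of $N$ and $N'$ are polynomials in $\mathbb Z[x]$ of degrees at
most $d$ and $n-d$, whose product is $1$ modulo $x^n$. So their product is
$1+\varepsilon x^n$ for some integer $\varepsilon$, which is nonzero by the
claim. Thus $w^n+\varepsilon$ has a monic factor of degree $d$ in
$\mathbb Z[w]$. The constant term of this factor has absolute value
$|\varepsilon|^{d/n}$, so $\varepsilon$ is an $n$th power. Since the $n$th
cyclotomic polynomial is irreducible, the irreducible factors of
$w^n+\varepsilon$ then have degrees $1$ and $n-1$. Hence $d=1$ or $d=n-1$.

So $A$ or $B$ is a matrix of linear forms whose determinant is a nonzero
scalar times $f$. By the theorem of Frobenius and Dieudonn\'e on linear
maps preserving the determinant \cite{D}, it has the form asserted.
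\end{proof}

\begin{theorem}\label{classify}
Let $n$ be an odd prime. Every homogeneous factorization of $fI_n$ into at
least two noninvertible matrices is equivalent to one of the
factorizations \textnormal{(\ref{four})}, or to one obtained by grouping
consecutive factors in~\textnormal{(\ref{diag})}.
\end{theorem}

\begin{proof}
Given such a factorization (\ref{long}), put
$Y'_l=Y_{l+1}\cdots Y_t\,Y_1\cdots Y_{l-1}$. Then $Y_lY'_l=fI_n$ is again
homogeneous. Homogeneous row and column operations split it into copies of
$(1,f)$ and $(f,1)$ and a reduced factorization, which by
Proposition~\ref{reduced} has size $0$ or $n$. So each $Y_l$ is of one of
two kinds. Either $\cok(Y_l)$ is a nonzero free $R$-module and
$Y'_l(0)\neq0$; or $Y_l$ is one of $X$, $X\tr$, $\adj(X)$, $\adj(X\tr)$,
multiplied on both sides by invertible matrices, and $Y_l(0)=0$.
If one factor is of the second kind, then $Y'_l(0)=0$ for every other
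index $l$. So all factors are of the same kind.

The submodules $F_l=Y_1\cdots Y_l\,S^n$ form a chain from $S^n$ to $fS^n$,
with $F_{l-1}/F_l\cong\cok(Y_l)$. This chain determines the factorization
up to equivalence, and so does its image under any automorphism of $S^n$.

Suppose the factors are of the second kind. The exponents of $f$ in their
determinants are each $1$ or $n-1$, and sum to $n$. If $t=2$, we have one of
the factorizations (\ref{four}). Otherwise $t=n$, and $R^n$ has a
filtration with $n$ factors, each isomorphic to $\cok(X)$ or $\cok(X\tr)$.
Taking divisor classes, we would get $0$ as a sum of an odd number of terms
$\pm1$, which is impossible.

Suppose the factors are of the first kind. Then the graded filtration of
$R^n$ by the $F_l/fS^n$ has free factors, so $R^n$ has a homogeneous basis
adapted to it. This lifts to a basis $e_1,\dots,e_n$ of $S^n$ such that each
$F_l$ is spanned by $fe_1,\dots,fe_i,e_{i+1},\dots,e_n$ for some $i$.
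That is the chain given by a grouping of (\ref{diag}).
\end{proof}

\section{Other functors.}\label{functors}

Let $k$ now have characteristic~$0$, and put $W=k^n$. For a nonempty
partition $\lambda$ with at most $n$ rows, the Schur functor $S_\lambda$
gives a square matrix $S_\lambda(X)$ over $S$. Bergman asked when it is a
product of two noninvertible square matrices. We shall find that it nearly
always is. The factorizations all come from one observation.

\begin{lemma}\label{divide}
Let $\theta$, $\rho$, $\rho'$ be polynomial representations of $\GL(W)$, and
$\mu:\rho^*\otimes\rho'^{\,*}\to\theta^*$ an equivariant map. Suppose there
is an $\omega\in\rho'^{\,*}$ for which $\xi\mapsto\mu(\xi\otimes\omega)$ is
injective. Then in a suitable basis, $\theta(X)$ is left divisible by
$\rho(X)\oplus I$.
\end{lemma}

\begin{proof}
Let $\varphi:\theta\to\rho\otimes\rho'$ be the transpose of $\mu$. By
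hypothesis $(1\otimes\omega)\varphi:\theta\to\rho$ is surjective. Choose a
basis of $\theta$ in which it is the projection onto the first $\dim\rho$
coordinates. By equivariance,
$$(1\otimes\omega)\,\varphi\;\theta(X)\;=\;
\rho(X)\,\bigl(1\otimes\omega\rho'(X)\bigr)\,\varphi.$$
So the first $\dim\rho$ rows of $\theta(X)$ form a matrix that is left
divisible by $\rho(X)$.
\end{proof}

\begin{theorem}\label{schurthm}
In characteristic~$0$, the matrix $S_\lambda(X)$ is a product of two
noninvertible square matrices over $S$ if and only if it is none of
$$X,\qquad\bw^2X,\qquad\bw^nX=\det(X),\qquad
\bw^{n-1}X\ \mbox{ with $n$ odd.}$$
\end{theorem}

\begin{proof}
Suppose first that $\lambda$ has at least two columns. Let $s$ be the length
of the first, and $\nu$ the partition formed by the others. By the
Borel--Weil theorem, $(\bw^sW)^*$, $(S_\nu W)^*$ and $(S_\lambda W)^*$ are
the spaces of sections of two line bundles on the flag variety and of their
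tensor product. Multiplication of sections has no zero divisors, so
Lemma~\ref{divide} applies with $\rho=\bw^sW$ and any $\omega\neq0$.
The complementary factor is noninvertible, because $\det S_\lambda(X)$ has
degree $|\lambda|\dim S_\lambda W$, which exceeds $s\dim\bw^sW$.

Next let $S_\lambda=\bw^s$, where $3\leq s\leq n-1$, and $n$ is even if
$s=n-1$. (The case $s=n-1$ is that of \cite{BL}.) We apply
Lemma~\ref{divide} to exterior multiplication, with $\rho=W$. We need
$\omega\in\bw^{s-1}W^*$ such that $\xi\wedge\omega\neq0$ for all nonzero
$\xi\in W^*$. Put $q=n-s+1$. Suppose we have a family of $q$-element sets
$I$ that covers $\{1,\dots,n\}$, any two of which meet in at most $q-2$
elements. Then the sum $\omega$ of the basis vectors indexed by the
complements of the sets $I$ will do, since the sets $I\setminus\{i\}$
$(i\in I)$ are all distinct.

Such a family exists. If $q$ divides $n$, as it does when $q=2$, take a
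partition. Otherwise $3\leq q\leq n-2$. If $n<2q$, take the first $q$ and
the last $q$ elements. If $n=aq+b$ with $a\geq2$ and $0<b<q$, take $a$
disjoint blocks, together with a set consisting of the $b$ remaining
elements, $q-b-1$ elements of the first block, and one of the second.
So $\bw^sX$ is left divisible by $X\oplus I$, and the complementary factor
is again noninvertible by comparison of degrees.

We turn to the exceptions. The matrices $X$ and $\bw^nX$ have irreducible
determinant. Up to signs and the order of the basis, $\bw^{n-1}X$ is
$\adj(X)\tr$, which is covered by \cite[Theorem~5]{B}. There remains
$\bw^2X$ for $n\geq3$. A factorization involves only finitely many scalars,
so we may take $k=\mathbb C$.

By Laplace expansion along two rows, $f\cdot(\bw^2X)^{-1}$ has as entries
the minors of size $n-2$, up to sign. So $M=\cok(\bw^2X)$ is an $R$-module,
of rank $n-1$. It has no quotient isomorphic to $R$. For a surjection
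$M\to R$ would give row vectors $v$, $v'$ over $S$ with $v(0)\neq0$ and
$v\,(\bw^2X)=fv'$, whereas $v=v'\cdot f\,(\bw^2X)^{-1}$ vanishes at the
origin.

Suppose $\bw^2X=AA'$, with $\det(A)$ a scalar times $f^d$ and $0<d<n-1$.
Then $N=\cok(A)$ is a quotient of $M$, and is a maximal Cohen--Macaulay
$R$-module of rank $d$. As in \cite{B}, map $\mathbb{CP}^{n-1}$ continuously
into $U_1$, by sending a line to the orthogonal projection onto its
orthogonal complement. Then $\cok(X)$ pulls back to the tautological line
bundle $L$, and $M$ to $L\otimes L^\perp$. So $N\otimes L^{-1}$ is a
topological direct summand of $L^\perp$, and the tangent bundle
$L^{-1}\otimes L^\perp$ has a complex subbundle of rank $d$. By
\cite[Theorem~1.1(ii)]{GHS}, this forces $d=1$ or $d=n-2$. Transposing the
factorization and substituting $X\tr$ for $X$ replaces $d$ by $n-1-d$, so we
may assume $d=1$.

Let the divisor class of $N$ be $a$ times that of $\cok(X)$, and put
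$x=c_1(L)$. Then $1+(a-1)x$ divides
$c(L^\perp)=1-x+x^2-\dots+(-x)^{n-1}$ in $\mathbb Z[x]$, with a cofactor of
degree at most $n-2$. The leading coefficient shows that $a-1=\pm1$. Since
$-1$ is not a root, $a=0$. But $N$ is reflexive, so $N\cong R$, which we
have seen is impossible.
\end{proof}

\section{Further questions.}\label{questions}

The main question left open is whether $m$ in (\ref{sum}) must grow linearly
with $n$. The square root in (\ref{bound}) arises because a single step in
the proof of Theorem~\ref{equations} may pass over about $r/2$ strata, while
we can show only that it uses up one equation. Does a long step in fact use
up a proportional number of equations? Proposition~\ref{step} itself cannot
be improved by much, since $D_2$ is defined by $2n$ equations \cite{BS}.

Does Theorem~\ref{classify} hold for all odd $n$? Its proof uses primality
at several points. And for $n$ prime, does it hold over the power series
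ring, without homogeneity? The examples of \S\ref{small} become trivial over
that ring, so they are no obstacle. They also leave open Bergman's original
question in the one case $n=3$.

\section{Acknowledgements}

The questions treated in \S\S\ref{small}--\ref{functors} are Bergman's, and
the translation of factorizations into extensions of Cohen--Macaulay modules
follows Buchweitz and Leuschke. The use of the Chow ring of $\PGL_n$ in
\S\ref{prime} is due to Chen and Zhao. They, and before them Lampert and
Moshkovitz, also compare determinants of different sizes by specializing at
well-chosen points; in particular, a dimension count like the one in the
proof of Theorem~\ref{equations} appears in \cite[\S4]{CZ}.

\end{document}
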